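\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The two-piece property by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lima and Menezes proved that a plane through the origin divides a compact
embedded free boundary minimal surface in the unit ball into exactly two
pieces. We give a short proof, valid in every dimension, by applying the
first and second derivative tests to one explicit function of two points.
The same argument proves Ros's two-piece theorem in the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the closed unit ball in $\R^{n+1}$. Let $M\subset B$ be a smooth
compact embedded \emph{free boundary minimal hypersurface}. This means that
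$M$ has zero mean curvature, that $\partial M\subset\partial B$, and that the
outward unit conormal at each $x\in\partial M$ is $\nu=x$. We do not assume
that $M$ is connected or orientable. Fix a unit vector $e$ and put
\[
h(x)=e\cdot x,\qquad M^{+}=M\cap\{h>0\},\qquad M^{-}=M\cap\{h<0\}.
\]

\begin{theorem}[Lima--Menezes]
If $M$ is not contained in the hyperplane $\{h=0\}$, then $M^+$ and $M^-$ are
both nonempty and connected.
\end{theorem}

In the excluded case $M$ is the equatorial disk $B\cap\{h=0\}$ itself. The
hyperplane is allowed to be tangent to $M$, at interior or boundary points.

\subsection*{Previous proofs}
The model is Ros's theorem \cite{Ros} on closed embedded minimal surfaces in
$\mathbb S^3$. Lima and Menezes proved the theorem above for $n=2$ in
\cite[Theorem~A]{LM1} and in higher dimensions in \cite{LM2}. They minimize
area among currents with partially free boundary and classify the stable
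solutions. The proof in \cite{LM1} needs regularity of the minimizer at
corners and Serrin's corner lemma.

The simplest complete proof we know of is due to Naff and Zhu. They show that
two smooth properly embedded minimal hypersurfaces of a closed half-ball,
orthogonal to its round face, must meet \cite[Theorem~5]{NZ1}, and they deduce
the two-piece property; see also \cite[Theorem~3.5, Corollary~3.6]{NZ2}. One
of their two methods avoids area minimization. It sends the flat face to
infinity by a conformal change, and derives a differential inequality for the
distance to a minimal hypersurface from comparison geometry for the
$\alpha$-Bakry--\'Emery--Ricci curvature. Their results also cover balls in
space forms and in certain warped products, which we do not treat.

Barbosa, de Carvalho and Santos \cite{BCS}, following Assimos \cite{As},
proposed to rotate one piece until it touches the other. Their argument
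addresses the connectedness of the closed half $M\cap\{h\ge0\}$. We have not
been able to justify its use of the tangency principle when the first contact
lies on the flat face.

\subsection*{What is new}
The contribution of this note is the proof, which is all in Section~2. It
consists of two facts about the functions
\begin{equation}\label{eq:F}
F_\eps(x,y)=\frac{V_\eps(x)\,V_\eps(y)}{|x-y|^2},
\qquad V_\eps(x)=h(x)+\eps\,(2+|x|^2),\qquad \eps\ge0 .
\end{equation}
First, if $x$ and $y$ range over different pieces of $M^+$, then $F_0$ has
compact superlevel sets, even if the closures of the pieces touch. Second, for
$\eps>0$ the function $F_\eps$ has no local maximum. The perturbation is chosen
to make the boundary inequality and the interior inequality strict at the same
time, while preserving an exact reflection symmetry at critical points.

As a result, we use only Taylor's formula, the first and second derivative
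tests, and Green's identity. We need no geometric measure theory, no comparison
geometry, no nonsmooth distance function, no strong maximum principle or Hopf
lemma, and no transversality or structure theory for $M\cap\{h=0\}$. The
auxiliary Theorems B and C of \cite{LM1} are neither used nor reproved.

\subsection*{Sources of the ideas}
Considering a closest pair of points on two minimal hypersurfaces goes back to
Frankel \cite{Fr}. The hyperbolic distance $\delta$ in the half-space
$\{h>0\}$ satisfies $\cosh\delta=1+1/(2F_0)$. So maximizing $F_0$ is an
explicit form of Naff and Zhu's idea of sending the flat face to infinity,
which they trace to Ilmanen. Pairing two tangent planes by reflection in the
bisector of a chord is a device from the two-point arguments of Andrews
\cite{An} and Brendle \cite{Br}. No result from these papers is used below.

\section{The proof}

Write $\nabla$ and $\Delta$ for the gradient and Laplacian of $M$. Minimality
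says that linear functions are harmonic on $M$. Hence
\begin{equation}\label{eq:min}
\Delta h=0,\qquad \Delta|x-z|^2=2n\quad\text{for every fixed }z\in\R^{n+1}.
\end{equation}

\begin{lemma}\label{lem:compact}
Suppose that $M^+$ is the disjoint union of two open subsets $M_1,M_2$ of $M$.
Then for each $m>0$ the set
$K=\{(x,y)\in M_1\times M_2: F_0(x,y)\ge m\}$ is compact.
\end{lemma}

\begin{proof}
Let $(x_k,y_k)\in K$ converge to $(x,y)\in M\times M$. We must show that
$(x,y)\in K$. If $x\ne y$, then $h(x)h(y)\ge m|x-y|^2>0$, so $x,y\in M^+$.
Since $M_1$ and $M_2$ are closed in $M^+$, we get $(x,y)\in K$.

Suppose that $x=y$. As $M$ is embedded, a neighbourhood of $x$ in $M$ has a
smooth bi-Lipschitz parametrization by a closed ball or half-ball in $\R^n$.
For large $k$, join $x_k$ to $y_k$ by the path $\gamma:[0,1]\to M$ that is
affine in these coordinates. Then $g=h\circ\gamma$ satisfies
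$|g''|\le C|x_k-y_k|^2$, with $C$ independent of $k$. The path starts in $M_1$
and ends in $M_2$, so it leaves $M^+$. Thus $g$ attains its minimum at some
$t\in(0,1)$, where $g(t)\le0$ and $g'(t)=0$. By Taylor's formula at $t$, both
$h(x_k)=g(0)$ and $h(y_k)=g(1)$ are at most $C|x_k-y_k|^2$. Hence
\[
m\le F_0(x_k,y_k)\le C^2|x_k-y_k|^2\longrightarrow0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:nomax}
For $\eps>0$, the function $F_\eps$ has no local maximum on
$\{(x,y)\in M^+\times M^+:x\neq y\}$.
\end{lemma}

\begin{proof}
Write $V=V_\eps$, and suppose that $(p,q)$ is a local maximum of
\[
f(x,y)=\log F_\eps(x,y)=\log V(x)+\log V(y)-\log|x-y|^2 .
\]
Put $d=|p-q|$ and $w=(p-q)/d^2$. At $(p,q)$, the Euclidean gradients of $f$ in
$x$ and in $y$ are $a/V(p)$ and $b/V(q)$, where
\[
a=e+2\eps p-2V(p)\,w,\qquad b=e+2\eps q+2V(q)\,w .
\]

\smallskip\noindent
\emph{Step 1: $p$ and $q$ are interior points.}
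If $p\in\partial M$, then $|p|=1\ge|q|$, so
$2\,w\cdot p=1+(|p|^2-|q|^2)/d^2\ge1$. Therefore
\[
a\cdot p\le h(p)+2\eps-V(p)=-\eps<0 .
\]
So $f$ increases when $x$ moves from $p$ into $M$ along the inward conormal
$-p$, which is impossible. By symmetry $q\notin\partial M$. The first
derivative test now gives $a\perp T_pM$ and $b\perp T_qM$.

\smallskip\noindent
\emph{Step 2: the tangent planes are mirror images.}
Let $Ru=u-2d^2(u\cdot w)\,w$ be the reflection in $w^\perp$. We have
\begin{align*}
b-a&=2\bigl(V(p)+V(q)-\eps d^2\bigr)\,w,\\
(a+b)\cdot(p-q)&=2\bigl(h(p)-h(q)\bigr)+2\eps\bigl(|p|^2-|q|^2\bigr)
-2\bigl(V(p)-V(q)\bigr)=0 .
\end{align*}
So $R$ reverses $b-a$ and fixes $a+b$, which means that $Ra=b$. Also $a\ne b$,
because $V(p)+V(q)>4\eps\ge\eps d^2$. Hence $a$ and $b$ are nonzero, and $R$
maps $T_pM=a^\perp$ onto $T_qM=b^\perp$.

\smallskip\noindent
\emph{Step 3: the second derivative test.}
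All derivatives are taken at $(p,q)$. Put $\rho(x)=|x-q|^2$. Since
$\nabla\log V=\nabla\log\rho$ at $p$, the squared gradients cancel in
$\Delta\log V-\Delta\log\rho$, and \eqref{eq:min} gives
\begin{equation}\label{eq:lap}
\Delta_xf=\frac{\Delta V}{V}-\frac{\Delta\rho}{\rho}
=\frac{2n\eps}{V(p)}-\frac{2n}{d^2},
\qquad\text{and likewise}\qquad
\Delta_yf=\frac{2n\eps}{V(q)}-\frac{2n}{d^2}.
\end{equation}
Only the term $-\log|x-y|^2$ contributes to the mixed derivative. For
$u\in T_pM$ and $v\in T_qM$ it gives
\[
\nabla_x\nabla_yf\,(u,v)=\frac{2\,u\cdot v}{d^2}-4(u\cdot w)(v\cdot w)
=\frac{2\,Ru\cdot v}{d^2}.
\]
Let $u_1,\dots,u_n$ be an orthonormal basis of $T_pM$. By Step 2,
$Ru_1,\dots,Ru_n$ is an orthonormal basis of $T_qM$. The Hessian of $f$ on
$M\times M$ is nonpositive in each direction $(u_i,Ru_i)$. Summing over $i$,
\[
0\ \ge\ \Delta_xf+\Delta_yf+2\sum_{i=1}^n\frac{2\,|Ru_i|^2}{d^2}
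\ =\ \frac{2n\eps}{V(p)}+\frac{2n\eps}{V(q)}\ >\ 0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $M^+$ is the disjoint union of nonempty open sets $M_1,M_2$.
Choose $m>0$ smaller than some value of $F_0$ on $M_1\times M_2$, and let $K$
be the compact set of Lemma~\ref{lem:compact}. Let $(p_\eps,q_\eps)$ maximize
$F_\eps$ on $K$. As $\eps\to0$ we have $F_\eps\to F_0$ uniformly on $K$, so
$F_0(p_\eps,q_\eps)\to\max_KF_0>m$. Hence, for small $\eps>0$, the set $K$
contains a neighbourhood of $(p_\eps,q_\eps)$ in $M\times M$. This point is
then a local maximum of $F_\eps$, contradicting Lemma~\ref{lem:nomax}. So
$M^+$ is connected. Replacing $e$ by $-e$ shows that $M^-$ is connected.

To see that both are nonempty, put $\psi=1+|x|^2$. On $\partial M$ we have
$\partial_\nu h=h$ and $\partial_\nu\psi=2=\psi$. By \eqref{eq:min} and
Green's identity,
\[
2n\int_Mh=\int_M(h\,\Delta\psi-\psi\,\Delta h)
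=\int_{\partial M}(h\,\partial_\nu\psi-\psi\,\partial_\nu h)=0 .
\]
Since $h\not\equiv0$ on $M$, it takes both signs.
\end{proof}

\section{The same proof in the sphere}

The argument also gives Ros's theorem \cite{Ros} in all dimensions
(cf.\ \cite{NZ1}):
\emph{if $M\subset\mathbb S^{n+1}\subset\R^{n+2}$ is a closed embedded minimal
hypersurface not contained in $\{h=0\}$, then $M^+$ and $M^-$ are nonempty and
connected.}

Now every linear function $\ell$ satisfies $\Delta\ell=-n\ell$ on $M$. In
particular $\int_Mh=0$, so $M^\pm$ are nonempty. In \eqref{eq:F} take
$V_\eps=h+\eps$. Lemma~\ref{lem:compact} and the deduction of connectedness
are unchanged, so we need only check Lemma~\ref{lem:nomax}.

There is no boundary, so the vectors $a=e-2V(p)w$ and $b=e+2V(q)w$ are
orthogonal to $T_pM$ and $T_qM$ respectively. As before, $b-a$ is parallel to
$w$ and $a+b$ is orthogonal to $w$, so $Ra=b$. Since $|p|=|q|=1$, we also have
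$Rp=q$ and $2\,w\cdot p=1=-2\,w\cdot q$. Thus
\[
a\cdot p=-\eps,\qquad a\cdot q=h(p)+h(q)+\eps>|a\cdot p| ,
\]
so $a$ is not a multiple of $p$. Hence $R$ maps $T_pM=\{p,a\}^\perp$ onto
$T_qM=\{q,b\}^\perp$. Finally, $\Delta V=n\eps-nV$ and $\Delta\rho=2n-n\rho$,
so \eqref{eq:lap} holds with $n\eps$ in place of $2n\eps$. The mixed
derivative is unchanged, and Step~3 ends in the same contradiction.

\end{document}
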